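\documentclass[12pt]{article}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\bC{\mathbf{C}}
\newcommand\bP{\mathbf{P}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\spec{\mathrm{Spec}}
\newcommand\vir{\mathrm{vir}}
\newcommand\qed{\hfill QED}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}
\begin{center}
A short computation of the genus zero Gopakumar-Vafa\\
invariants of contractible curves
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract.} Katz showed that the virtual number of stable sheaves of
Euler characteristic one on a contractible $\bP^1$ in a Calabi-Yau
threefold is the multiplicity of a thickening of the curve in the Hilbert
scheme. A short proof is given, based on the inequality $\chi(\cO_Z)\ge1$
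for nonempty subschemes $Z$ supported on the curve. It involves no
classification of singularities, no case analysis, and no deformation of
the threefold.

\section{Introduction.}

Let $N_\beta$ denote the genus~0 Gromov-Witten invariant of a Calabi-Yau
threefold $X$ in a class $\beta\in H_2(X,\bZ)$. Gopakumar and Vafa
\cite{gv} predicted that
\begin{equation}
\label{gvgw}
N_\beta=\sum_{k\mid\beta}\frac{n_{\beta/k}}{k^3}
\end{equation}
for certain integers $n_\beta$. Following work of Hosono, Saito, and
Takahashi \cite{hst}, Katz \cite{katz} conjectured that these integers are
the Donaldson-Thomas invariants of one-dimensional stable sheaves with
$\chi=1$, which he named the {\em DT-GV invariants\/}. His main theorem
\cite[Proposition~3.3]{katz} computes the contribution of a contractible
curve $C\simeq\bP^1$. Such a curve has distinguished thickenings
$C=C_1\subset\dots\subset C_\ell$. The contribution in degree $d$ is the
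multiplicity of $C_d$ in the Hilbert scheme if $d\le\ell$, and is zero
otherwise. Together with a theorem of Bryan, Katz, and Leung \cite{bkl},
this gives the local version of (\ref{gvgw}).

The proof in \cite{katz} obtains $\chi(\cO_{C_d})=1$ from the
Katz-Morrison classification \cite{km}, by a calculation at the singular
points of a surface in each of the resulting cases. Separate arguments show
that the fiber of the contraction has no embedded points, that stable
sheaves live on this fiber, and that $\cO_{C_d}$ is stable. The rigidity
lemma of \cite{ckm} and Siebert's formula \cite{siebert} are also used. A
second proof is sketched there; it needs a local form of deformation
invariance, and the deformations constructed in \cite{bkl} from
simultaneous resolution and the same classification. Donovan and Wemyss
\cite[Section~2]{dw} later established the cohomological properties of the
$C_d$ without the classification, even for singular threefolds, so avoiding
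\cite{km} at that step is not in itself new. Another approach, through
tilting theory on noncommutative resolutions, is due to van Garderen
\cite{vg}; it includes the vanishing for $d>\ell$.

In this note we prove the whole theorem from one observation:
Grauert-Riemenschneider vanishing forces $H^1(\cO_Z)=0$, and hence
$\chi(\cO_Z)\ge1$, for {\em every\/} nonempty subscheme $Z$ supported on
$C$. Applied to the image of a section, this shows that a stable sheaf with
$\chi=1$ is a structure sheaf. Applied to the quotients of $\cO_{C_d}$, it
gives stability. Applied to the thickenings of $C$ of all orders, it gives
the degree estimate which replaces the case analysis. We need no prior
information about the embedded points of the fiber or the scheme-theoretic
support of stable sheaves, and the fact that $C_d$ is isolated in the
Hilbert scheme comes out as a consequence.

Section~\ref{sec:invariants} recalls the invariants and proves two standard
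facts about them. In Section~\ref{sec:contract} we introduce the curves
$C_d$, compute their Euler characteristics (Lemma~\ref{chilem}), and deduce
Katz's theorem (Proposition~\ref{mainthm}) and the local form of
(\ref{gvgw}) (Corollary~\ref{gvcont}). The sources of the individual ideas
are listed in the closing remarks.

\medskip
We work over $\bC$. As in \cite{katz}, a Calabi-Yau threefold is a smooth
threefold with trivial canonical bundle. Sheaves are coherent and
subschemes are closed. The multiplicity of an isolated point of a scheme is
the length of its local ring.

\section{The DT-GV invariants.}
\label{sec:invariants}

Fix a projective Calabi-Yau threefold $X$ with polarization $L$. For a
sheaf $G$ of dimension at most~1, put $\deg_L G=L\cdot\mathrm{ch}_2(G)$. A
sheaf $F$ of dimension~1 with $\chi(F)=1$ is {\em semistable\/} if it is
pure and
\[
\chi(G)\le\frac{\deg_L G}{\deg_L F}
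\]
for all subsheaves $G\subset F$. It is {\em stable\/} if in addition the
inequality is strict for $G\ne0,F$.

\begin{lem}
\label{stablem}
A sheaf $F$ of dimension~1 with $\chi(F)=1$ is semistable if and only if
$\chi(G)\le0$ for every subsheaf $G\ne F$. In that case it is stable.
\end{lem}

\noindent
{\em Proof.\/} If $F$ is semistable and $\chi(G)\ge1$, then
$1\le\chi(G)\le\deg_L G/\deg_L F\le1$. So $F/G$ has zero Hilbert
polynomial, and $G=F$. Conversely, the condition excludes nonzero
zero-dimensional subsheaves, and it gives
$\chi(G)\le0<\deg_L G/\deg_L F$ for $G\ne0,F$. \qed

\medskip
Let $S(X,\beta)$ be the projective moduli scheme of these sheaves with
$\mathrm{ch}_2=\beta$. It carries a universal sheaf since $\chi=1$
\cite[Section~4.6]{hl}. Its completed local ring at $F$ prorepresents the
functor of isomorphism classes of flat deformations of $F$ over Artinian
local $\bC$-algebras \cite[Theorem~4.5.1]{hl}. The invariants are defined
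by means of Thomas's perfect obstruction theory \cite{thomas}, which has
virtual dimension~0.

\begin{defn}{\rm\cite{katz}}
The DT-GV invariant of $X$ in the class $\beta$ is
$n_\beta(X)=\deg[S(X,\beta)]^\vir$.
\end{defn}

Nothing about the obstruction theory will matter except its virtual
dimension.

\begin{lem}
\label{virlem}
Let $A$ be a finite-dimensional local $\bC$-algebra and $M=\spec(A)$. For
any perfect obstruction theory on $M$ of virtual dimension~0, we have
$\deg[M]^\vir=\dim_\bC A$.
\end{lem}

\noindent
{\em Proof.\/} We unwind the definitions of \cite{bf}. Write $A=P/J$, where
$(P,m)$ is the local ring of affine $e$-space at the origin and
$J\subset m^2$. The obstruction theory gives a map of complexes
\[
[E^{-1}\to E^0]\longrightarrow[J/J^2\to\Omega_P\otimes A],
\]
bijective on $H^0$ and surjective on $H^{-1}$, where $E^{-1}$ and $E^0$ are
free $A$-modules of equal rank. After removing an acyclic summand from
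$E^\bullet$, both differentials vanish modulo $m$. Then
$E^0\to\Omega_P\otimes A$ is an isomorphism modulo $m$, hence an
isomorphism, and it follows that $E^{-1}\to J/J^2$ is onto. Thus the ideal
$J$, of height $e$, has $e$ generators, which must form a regular sequence.
The normal cone of $M$ is therefore a vector bundle of rank $e$, and is all
of $(E^{-1})^*$. The virtual class is the intersection of this cone with
the zero section, namely $[M]$. \qed

\section{Contractible curves.}
\label{sec:contract}

We first set up the notation of \cite{bkl,katz} and compute the Euler
characteristics that we need. We then determine the moduli space of sheaves
supported on the curve.

\subsection{The thickenings of a contractible curve.}

Let $C\simeq\bP^1$ be a curve in $X$ which is analytically contractible.
This means that there are an open neighborhood $U$ of $C$ and a proper
holomorphic map $f:U\to Y$ to a normal complex space, sending $C$ to a
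point $p$ and $U-C$ isomorphically to $Y-p$. After shrinking, $Y$ is a
closed subspace of a ball centered at $p$, so it is Stein. Let
$y_1,\dots,y_r$ be the pullbacks to $U$ of the coordinates of the ball.
They generate the ideal of the scheme-theoretic fiber $X_p=f^{-1}(p)$. The
{\em length\/} $\ell$ of $C$ is the multiplicity of $X_p$ along $C$. By
GAGA we need not distinguish between analytic and algebraic sheaves
supported on $C$.

The thickenings of $C$ are defined inside the pullback $\bar S\subset U$ of
a general hyperplane section of $Y$ through $p$. This surface contains
$X_p$, and it is normal by a theorem of Reid \cite[(1.1), (1.14)]{reid}. We
use normality only to know that $\bar S$ is smooth at all but finitely many
points of $C$.

Let $I$ be the ideal of $C$ in $\bar S$. For every $i\ge1$, let $I^{(i)}$
be the ideal of local functions on $\bar S$ which belong to $I^i$ away from
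finitely many points, and let $C_i\subset\bar S$ be the subscheme it
defines. Then $C_i$ has multiplicity $i$ and no embedded points, $C_1=C$,
and $I^{(i)}I^{(j)}\subset I^{(i+j)}$. Any subscheme $Z\subset\bar S$ with
support $C$ and multiplicity $i$ is, away from finitely many points, the
divisor $iC$ on a smooth surface. Consequently
\begin{equation}
\label{purify}
\cO_{C_i}=\cO_Z/T,
\end{equation}
where $T$ is the largest zero-dimensional subsheaf of $\cO_Z$.

For $i\le\ell$, let $n_i$ be the length of the local ring of the Hilbert
scheme of $X$ at $C_i$; its finiteness, known from \cite{bkl}, is reproved
below. For $i>\ell$, put $n_i=0$. The following result explains the
interest of these numbers, and is used only for Corollary~\ref{gvcont}.

\begin{prop}{\rm\cite[Theorem~1.5]{bkl}}
\label{bklprop}
Genus~0 stable maps of degree $d$ onto $C$ contribute
$\sum_{k\mid d}n_{d/k}/k^3$ to $N_{d[C]}$.
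\end{prop}

The next lemma contains all of the geometry needed for the theorem.

\begin{lem}
\label{chilem}
\ 

\begin{description}
\item{i.} If $Z$ is a nonempty subscheme of $X$ with support in $C$, then
$H^1(\cO_Z)=0$, so that $\chi(\cO_Z)=h^0(\cO_Z)\ge1$.
\item{ii.} $\chi(\cO_{X_p})=1$.
\item{iii.} $\chi(\cO_{C_d})=1$ for $1\le d\le\ell$.
\end{description}
\end{lem}

\noindent
{\em Proof.\/} The Grauert-Riemenschneider theorem says that the higher
direct images of the canonical bundle of a complex manifold under a proper
bimeromorphic map vanish \cite{gr,takegoshi}. Since $K_U$ is trivial,
$R^1f_*\cO_U=0$. The fibers of $f$ have dimension at most~1, so $R^2f_*$
vanishes on all coherent sheaves. Hence $R^1f_*G=0$ for any sheaf $G$ on
$U$ generated by finitely many global sections, and $H^1(U,G)=0$ because
$Y$ is Stein.

Taking $G=\cO_Z$ gives (i). Taking $G=(y_1,\dots,y_r)\cO_U$ shows that
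every global function on $X_p$ extends to $U$. Functions on $U$ come from
$Y$, by normality, and so are constant on $X_p$. This gives (ii).

For (iii), put $\cL_j=I^{(j)}/I^{(j+1)}$ for all $j\ge1$. This is an
$\cO_C$-module, and it is torsion-free since it lies in $\cO_{C_{j+1}}$.
Near a smooth point of $\bar S$ it is freely generated by $x^j$, where $x$
is a local equation of $C$. So $\cL_j\simeq\cO_{\bP^1}(a_j)$ for some
integer $a_j$, and the multiplication maps
$\cL_i\otimes\cL_j\to\cL_{i+j}$ are nonzero. We obtain
\begin{equation}
\label{degrees}
a_i+a_j\le a_{i+j},\qquad
\chi(\cO_{C_{j+1}})=1+\sum_{i=1}^{j}(a_i+1).
\end{equation}

We claim that $a_j\ge-1$ for all $j$. If not, take the least $j$ with
$a_j\le-2$. For $0<i<j$ we have $a_{j-i}\ge-1$, and therefore
\[
a_i\le a_j-a_{j-i}\le-1.
\]
Then (\ref{degrees}) gives $\chi(\cO_{C_{j+1}})\le0$, contradicting (i).

By the claim, $\chi(\cO_{C_d})$ is a nondecreasing function of $d$. So for
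$d\le\ell$,
\[
1=\chi(\cO_C)\le\chi(\cO_{C_d})\le\chi(\cO_{C_\ell})\le\chi(\cO_{X_p})=1,
\]
where the last inequality follows from (\ref{purify}) with $Z=X_p$. \qed

\subsection{Computation of the local invariants.}

For $d\ge1$, let $S_C(X,d[C])\subset S(X,d[C])$ be the locus of sheaves
with support $C$. The only compact curve in $U$ is $C$, so this is also the
locus of sheaves whose support misses the compact set $X-U$. It is
therefore open in the classical topology. We are about to see that it has
at most one point. Thus it is either empty or an isolated point of
$S(X,d[C])$, and we regard it as an open and closed subscheme. The local
invariant $n_d(X)$ is the degree of the restriction of $[S(X,d[C])]^\vir$
to this subscheme.

\begin{prop}
\label{mainthm}
For every $d\ge1$ we have $n_d(X)=n_d$. More precisely, $S_C(X,d[C])$ is
empty if $d>\ell$. If $d\le\ell$, its only point is $\cO_{C_d}$, and its
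local ring is that of the Hilbert scheme of $X$ at $C_d$.
\end{prop}

\noindent
{\em Proof.\/} Let $F\in S_C(X,d[C])$. Since $\chi(F)=1$, there is a
nonzero section of $F$. It generates a subsheaf $\cO_Z\subset F$, and
$\chi(\cO_Z)\ge1$ by Lemma~\ref{chilem}(i). By Lemma~\ref{stablem},
$F=\cO_Z$. Now $h^0(\cO_Z)=\chi(\cO_Z)=1$, so the functions $y_k$ are
constant on $Z$, and the constants are zero because the $y_k$ vanish on
$C$. Hence $Z\subset X_p\subset\bar S$. As $Z$ has multiplicity $d$ and no
embedded points, we conclude that $d\le\ell$, and that $Z=C_d$ by
(\ref{purify}).

Conversely, let $d\le\ell$, so that $\chi(\cO_{C_d})=1$ by
Lemma~\ref{chilem}(iii). A subsheaf $G\ne\cO_{C_d}$ of $\cO_{C_d}$ is the
ideal of a nonempty subscheme $Z\subset C_d$, and so
$\chi(G)=1-\chi(\cO_Z)\le0$. By Lemma~\ref{stablem}, $\cO_{C_d}$ is stable.
This determines the points of $S_C(X,d[C])$ and settles the case $d>\ell$.

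To find the scheme structure for $d\le\ell$, let $(A,m_A)$ be an Artinian
local $\bC$-algebra with residue field $\bC$. Consider the natural map
$\cZ\mapsto\cO_\cZ$ from flat deformations $\cZ\subset X\times\spec(A)$ of
the subscheme $C_d$ to isomorphism classes of flat deformations $\cF$ of
the sheaf $\cO_{C_d}$. It is injective, since the ideal of $\cZ$ is the
annihilator of $\cO_\cZ$. To see that it is surjective, take any $\cF$. By
flatness, $m_A\cF$ is an iterated extension of copies of $\cO_{C_d}$, so
$H^1(m_A\cF)=0$ by Lemma~\ref{chilem}(i). The section $1$ of
$\cO_{C_d}=\cF/m_A\cF$ therefore lifts to $\cF$, and the lift generates
$\cF$ by Nakayama's lemma. So $\cF\simeq\cO_\cZ$ for a flat deformation
$\cZ$ of $C_d$.

It follows that the completed local rings of $S(X,d[C])$ at $\cO_{C_d}$ and
of the Hilbert scheme at $C_d$ are isomorphic. The first is Artinian,
because $\cO_{C_d}$ is an isolated point. Hence the local rings themselves
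are Artinian and isomorphic, of length $n_d$. Lemma~\ref{virlem} now gives
$n_d(X)=n_d$. \qed

\medskip
Substituting this in Proposition~\ref{bklprop}, we obtain the local form of
(\ref{gvgw}).

\begin{cor}
\label{gvcont}
A contractible curve $C\simeq\bP^1$ contributes
$\sum_{k\mid d}n_{d/k}(X)/k^3$ to the Gromov-Witten invariant $N_{d[C]}$.
\end{cor}

\bigskip\noindent
{\bf Remarks.}

\smallskip\noindent
(i) All the sheaves and deformations in the proof of
Proposition~\ref{mainthm} are supported on $C$, and the criterion of
Lemma~\ref{stablem} does not mention $L$. The computation thus depends only
on the neighborhood $U$, and applies unchanged when $X$ is replaced by $U$,
as is done in \cite{katz}.

\smallskip\noindent
(ii) The idea of studying a stable sheaf through a section comes from
\cite{hst,katz}, and that of lifting the section to compare with the
Hilbert scheme from \cite{katz}. Lemma~\ref{stablem} is well known (see for
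example \cite{mt}), and Lemma~\ref{virlem} is folklore. Parts (i) and (ii)
of Lemma~\ref{chilem} are standard consequences of $R^1f_*\cO_U=0$. They go
back to Artin \cite{artin} for surfaces; compare \cite[Section~3]{vdb}. The
treatment of the curves $C_d$ in \cite{dw} also uses this vanishing to get
$H^1(\cO_{C_d})=0$. Our proof of part (iii) is in the spirit of Mori
\cite{mori}, who plays the same vanishing against the degrees of the graded
pieces of filtrations along an extremal curve.

\end{document}
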